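\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large A one-step proof of the local limit theorem for lower psi-mixing Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Keywords}: Markov chains, local limit theorem, lower psi-mixing, characteristic functions, maximal correlation.

\begin{center}
\bigskip
Abstract
\end{center}

We give a short, self-contained proof of the local limit theorem of Merlev\`{e}de, Peligrad and Peligrad for nonstationary lower psi-mixing Markov chains, in both its lattice and non-lattice forms. The characteristic function of the sum is bounded by a recursion that uses one transition at a time, and the theorem then follows by dominated convergence. The same recursion works for every chain whose first maximal correlation coefficient is less than one.

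\section{Introduction}

When normalized sums $S_{n}/B_{n}$ converge in distribution, a local limit theorem gives the asymptotic probability that $S_{n}$ itself falls in a bounded interval. For i.i.d.\ summands the classical references are Gnedenko and Kolmogorov (1954), Stone (1965) and Feller (1967). Homogeneous Markov chains were studied by Nagaev (1961). Nonstationary chains were treated, under two-sided conditions on the transitions, by Merlev\`{e}de et al.\ (2021) and by Dolgopyat and Sarig (2023).

Merlev\`{e}de et al.\ (2022, Theorem 1) proved that a lower bound on the transitions is enough, and that the limit may be any law with an integrable characteristic function. Their main step is a long $\mathbb{L}_{1}$ estimate for the composition of two consecutive Fourier operators. Hafouta, Pathirana and Williams (2026, Lemma 4.1) recently found a much shorter estimate for this composition, in the supremum norm, by splitting a product measure off the joint law of two consecutive states.

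Inserting their lemma in the original argument gives the simplest earlier proof that we know. It has two parts. The first bounds the characteristic function of $S_{n}$. It needs the two-step lemma, a separate estimate for an unpaired last operator, and two groupings of the operators, one for the odd indices and one for the even indices. The second part consists of two Fourier criteria, modeled on Hafouta and Kifer (2016). These rest on a reduction of the test functions quoted from Hennion and Herv\'{e} (2001), on a truncation with an iterated limit and, in the lattice case, on periodization and Poisson summation.

In this paper we simplify both parts. For the first, we measure a random variable $Z$ by
\[
a|\E Z|^{2}+(1-a)\Vert Z\Vert^{2},
\]
where $a$ is the constant in the lower bound. A \emph{single} step of the chain contracts this quantity by the required factor. Thus there is no two-step lemma, no distinction between odd and even indices, and no end term. The resulting inequality is also sharper, and for independent variables (with $a=1$) it is an identity. For the second part, we note that the hypotheses give one integrable majorant on the whole range of frequencies. One application of dominated convergence then serves both cases, and no local limit criterion has to be quoted.

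Several ingredients are borrowed. Subtracting the minorizing measure from a transition probability is Doeblin's device, and it is also the starting point of Hafouta et al.\ (2026). Adjusting a norm so that one step contracts is familiar from Hairer and Mattingly (2011). With the $\mathbb{L}_{2}$ norm, the quantity above is the quadratic form of the kernel that Le\'{o}n and Perron (2004) used for Hoeffding inequalities. The tools of the Fourier part are classical, and we have only arranged them economically. In particular, the use of a positive weight with compactly supported transform comes from Breiman (1992, Theorem 10.7).

Section 2 fixes the notation and Section 3 states the theorem. Section 4 describes an extension, which is not needed for the main proof. All proofs are in Section 5.

\section{Preliminary considerations}

Let $(\xi_{k})_{k\geq0}$ be a Markov chain on a measurable space $(\mathcal{X},\mathcal{B}(\mathcal{X}))$. We write $\PP_{k}$ for the law of $\xi_{k}$ and $Q_{k}(x,A)=\PP(\xi_{k}\in A|\xi_{k-1}=x)$ for the regular transition probabilities. The lower $\psi$-mixing condition asks for a constant $a>0$ such that, for each $k\geq1$ and each $x$ outside a $\PP_{k-1}$-null set,
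\begin{equation}
Q_{k}(x,A)\geq a\PP_{k}(A)\quad\text{for all }A\in\mathcal{B}(\mathcal{X}).
\label{lower}
\end{equation}
The choice $A=\mathcal{X}$ shows that $a\leq1$. Given real measurable functions $g_{k}$, put $X_{k}=g_{k}(\xi_{k})$, $S_{n}=X_{1}+\cdots+X_{n}$, and
\[
f_{k}(t)=\E e^{itX_{k}},\qquad\varphi_{n}(t)=\E e^{itS_{n}},\qquad
\Psi_{n}(t)=\sum_{k=1}^{n}\big(1-|f_{k}(t)|^{2}\big).
\]

Let $L$ be a random variable with characteristic function $f_{L}$, and let $\Rightarrow$ stand for convergence in distribution. We suppose that
\begin{equation}
B_{n}\rightarrow\infty,\qquad S_{n}/B_{n}\Rightarrow L,\qquad\int_{\R}|f_{L}(v)|\,dv<\infty.
\label{conv}
\end{equation}
Then $L$ has the bounded continuous density $h_{L}(x)=\frac{1}{2\pi}\int e^{-ivx}f_{L}(v)\,dv$.

The \emph{non-lattice local limit theorem} is the statement that, for every continuous function $g$ with compact support,
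\begin{equation}
\lim_{n\rightarrow\infty}\sup_{u\in\R}\Big|B_{n}\E g(S_{n}+u)-h_{L}\Big(-\frac{u}{B_{n}}\Big)\int_{\R}g(x)\,dx\Big|=0.
\label{nonlat}
\end{equation}
For $\mathcal{S}=h\mathbb{Z}$ with $h>0$, the \emph{lattice local limit theorem} is the statement that, for the same functions $g$,
\begin{equation}
\lim_{n\rightarrow\infty}\sup_{u\in\mathcal{S}}\Big|B_{n}\E g(S_{n}+u)-h_{L}\Big(-\frac{u}{B_{n}}\Big)\,h\sum_{y\in\mathcal{S}}g(y)\Big|=0.
\label{lat}
\end{equation}

\section{Main result}

The conditions on the individual summands are those of Merlev\`{e}de et al.\ (2022).

\smallskip

\textbf{Condition A}. There exist $\delta>0$ and a Borel function $q:[1,\infty)\rightarrow(0,\infty)$, with $e^{-q}$ integrable, such that for all large $n$
\[
\frac{a^{2}}{16}\Psi_{n}\Big(\frac{v}{B_{n}}\Big)>q(|v|)\quad\text{whenever }1\leq|v|\leq\delta B_{n}.
\]

\textbf{Condition B}. For each $s\neq0$ there exist $\varepsilon(s)>0$, $c(s)>1$ and $n_{0}(s)$ such that
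\[
\frac{a^{4}}{16\ln B_{n}}\Psi_{n}(t)\geq c(s)\quad\text{whenever }|t-s|\leq\varepsilon(s)\text{ and }n>n_{0}(s).
\]

\begin{theorem}[Merlev\`{e}de, Peligrad and Peligrad]
\label{main}
Suppose that (\ref{lower}), (\ref{conv}) and Condition \textbf{A} hold.

(i) If Condition \textbf{B} holds, then so does (\ref{nonlat}).

(ii) If every $X_{k}$ takes its values in $\mathcal{S}=h\mathbb{Z}$ and Condition \textbf{B} holds for $0<|s|\leq\pi/h$, then (\ref{lat}) holds.
\end{theorem}

\begin{remark}
Condition \textbf{A} is stated with the constant $a^{2}/16$, as in arXiv:2110.10193. The bound on $\varphi_{n}$ proved there has the constant $a^{4}/16$, which corresponds to a more restrictive version of the condition. Our proof covers both versions. Since $\varphi_{n}$ is estimated for each $n$ separately, the proof also applies unchanged to triangular arrays, with $a=a_{n}$ in the $n$th row.
\end{remark}

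\section{Relation to mixing coefficients}

The first maximal correlation coefficient $\rho_{1}$ of the chain is the smallest nonnegative constant such that
\[
\Vert\E(Z|\xi_{k})\Vert_{2}\leq\rho_{1}\Vert Z\Vert_{2}
\]
for all $k$ and all centered square integrable functions $Z$ of $\xi_{k+1}$. Real and complex $Z$ give the same constant. By an inequality of Bradley (Lemma 10 in Merlev\`{e}de et al., 2021), condition (\ref{lower}) implies $\rho_{1}\leq1-a$.

The converse fails. A stationary Gaussian autoregression of order one with correlation $0<r<1$ has $\rho_{1}=r$ (Gebelein, 1941), but no nonzero measure minorizes its transition probabilities. Our recursion applies to such chains as well. A short additional argument removes the logarithmic rate from Condition \textbf{B}.

\begin{theorem}
\label{ext}
Theorem \ref{main} remains true when (\ref{lower}) is replaced by $\rho_{1}\leq1-a$, where $0<a\leq1$, and Condition \textbf{B} is replaced by
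\begin{equation}
\sum_{k=1}^{\infty}\big(1-|f_{k}(s)|^{2}\big)=\infty,
\label{div}
\end{equation}
for all $s\neq0$ in case (i) and for $0<|s|\leq\pi/h$ in case (ii).
\end{theorem}

For uniformly bounded summands, a normal limit and a one-step minorization, a non-lattice theorem under a divergence condition of this kind is due to Hafouta et al.\ (2026, Theorem 2.5). Their minorizing measures need not be the marginals.

\section{Proofs}

\subsection{A general local limit lemma}

The first lemma holds for any sequence of random variables $(S_{n})$. For $D>0$ we say that $(M_{D})$ holds if there is an integrable function $G\geq0$ on $\R$ such that, for all large $n$,
\[
|\varphi_{n}(v/B_{n})|\leq G(v)\quad\text{whenever }|v|\leq DB_{n}.
\]

\begin{lemma}
\label{fourier}
Assume (\ref{conv}). If $(M_{D})$ holds for all $D>0$, then (\ref{nonlat}) holds. If every $S_{n}$ takes its values in $\mathcal{S}=h\mathbb{Z}$ and $(M_{\pi/h})$ holds, then (\ref{lat}) holds.
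\end{lemma}

\noindent\textbf{Proof.} Assume $(M_{D})$. Let $\kappa$ be continuous on $[-D,D]$ and zero elsewhere, and put $F(x)=\frac{1}{2\pi}\int\kappa(t)e^{itx}\,dt$. By Fubini's theorem, the substitution $t=v/B_{n}$ and the formula for $h_{L}$,
\begin{multline}
\sup_{u\in\R}\Big|B_{n}\E F(S_{n}+u)-\kappa(0)h_{L}\Big(-\frac{u}{B_{n}}\Big)\Big|\\
\leq\frac{1}{2\pi}\int_{\R}\Big|\kappa\Big(\frac{v}{B_{n}}\Big)\varphi_{n}\Big(\frac{v}{B_{n}}\Big)-\kappa(0)f_{L}(v)\Big|\,dv\rightarrow0.
\label{dct}
\end{multline}
Indeed, the integrand tends to $0$ pointwise by (\ref{conv}), and it is dominated by $(G+|f_{L}|)\sup|\kappa|$.

\smallskip

\emph{Lattice case.} Take $D=\pi/h$ and, on $[-D,D]$, the finite sum $\kappa(t)=h\sum_{y\in\mathcal{S}}g(y)e^{-ity}$. By orthogonality of the exponentials, $F=g$ on $\mathcal{S}$. So (\ref{dct}) gives (\ref{lat}).

\smallskip

\emph{Non-lattice case.} Write $\Delta_{n}(g)$ for the supremum in (\ref{nonlat}), and $\hat{F}(t)=\int F(x)e^{-itx}\,dx$. By Fourier inversion and (\ref{dct}) with $\kappa=\hat{F}$, we have $\Delta_{n}(F)\rightarrow0$ whenever $F$ is continuous and integrable and $\hat{F}$ has compact support. One such function is the strictly positive probability density
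\[
w(x)=\frac{1}{2\pi}\int_{-1}^{1}(1-|t|)^{2}e^{itx}\,dt=\frac{2(x-\sin x)}{\pi x^{3}},\qquad w(0)=\frac{1}{3\pi}.
\]
Let $\varepsilon>0$ and $w_{r}(x)=rw(rx)$. Since $g/w$ is continuous with compact support, the convolution $p=(g/w)\ast w_{r}$ is uniformly within $\varepsilon$ of $g/w$ when $r$ is large. Then $F=pw$ satisfies $|g-F|\leq\varepsilon w$, and $\hat{F}=\frac{1}{2\pi}\hat{p}\ast\hat{w}$ vanishes outside $[-r-1,r+1]$. Hence
\[
\Delta_{n}(g)\leq\Delta_{n}(F)+\varepsilon\big(\Delta_{n}(w)+2\sup h_{L}\big)\rightarrow2\varepsilon\sup h_{L}.
\]
As $\varepsilon$ is arbitrary, (\ref{nonlat}) follows. $\square$

\subsection{A bound on the characteristic function}

\begin{proposition}
\label{bound}
Under (\ref{lower}), for all $n\geq1$ and $t\in\R$,
\[
|\varphi_{n}(t)|^{2}\leq\prod_{k=1}^{n}\big[1-a^{2}(1-|f_{k}(t)|^{2})\big]\leq\exp\big(-a^{2}\Psi_{n}(t)\big).
\]
\end{proposition}

\noindent\textbf{Proof.} Let $\Vert\cdot\Vert$ be the essential supremum norm. By (\ref{lower}), $Q_{k+1}(\xi_{k},\cdot)-a\PP_{k+1}$ is almost surely a nonnegative measure of mass $1-a$. So every bounded function $Z$ of $\xi_{k+1}$ satisfies
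\begin{equation}
\Vert\E(Z|\xi_{k})-a\E Z\Vert\leq(1-a)\Vert Z\Vert.
\label{split}
\end{equation}
Put $Z_{n+1}=1$ and $Z_{k}=e^{itX_{k}}\E(Z_{k+1}|\xi_{k})$ for $k=n,\ldots,1$. By the Markov property, $\E Z_{1}=\varphi_{n}(t)$. Set
\[
N_{k}=a|\E Z_{k}|^{2}+(1-a)\Vert Z_{k}\Vert^{2}.
\]
By (\ref{split}), $Z_{k}$ differs from $ae^{itX_{k}}\E Z_{k+1}$ by at most $(1-a)\Vert Z_{k+1}\Vert$ in norm. This and the Cauchy--Schwarz inequality with weights $a$ and $1-a$ give
\begin{align*}
|\E Z_{k}|^{2} & \leq\big(a|f_{k}(t)|\,|\E Z_{k+1}|+(1-a)\Vert Z_{k+1}\Vert\big)^{2}\leq\big(a|f_{k}(t)|^{2}+1-a\big)N_{k+1},\\
\Vert Z_{k}\Vert^{2} & \leq\big(a|\E Z_{k+1}|+(1-a)\Vert Z_{k+1}\Vert\big)^{2}\leq N_{k+1}.
\end{align*}
Adding these two lines with the same weights, we get
\[
N_{k}\leq\big[1-a^{2}(1-|f_{k}(t)|^{2})\big]N_{k+1}.
\]
Since $|\varphi_{n}(t)|^{2}\leq N_{1}$ and $N_{n+1}=1$, the first inequality follows. The second follows from $1-x\leq e^{-x}$. $\square$

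\subsection{Proof of Theorem \ref{main}}

Let $D>0$ be arbitrary in case (i), and let $D=\pi/h$ in case (ii). By Lemma \ref{fourier} we only have to check $(M_{D})$. For large $n$, Proposition \ref{bound} and Condition \textbf{A} give
\begin{equation}
|\varphi_{n}(v/B_{n})|\leq e^{-q(|v|)}\quad\text{for }1\leq|v|\leq\delta B_{n}.
\label{near}
\end{equation}
Finitely many of the neighborhoods in Condition \textbf{B} cover the compact set $\{\delta\leq|t|\leq D\}$. On this set, therefore, $a^{2}\Psi_{n}\geq a^{4}\Psi_{n}\geq16\ln B_{n}$ for large $n$, and Proposition \ref{bound} gives
\[
|\varphi_{n}(v/B_{n})|\leq B_{n}^{-8}\leq(D/v)^{8}\quad\text{for }\delta B_{n}\leq|v|\leq DB_{n}.
\]
Thus $(M_{D})$ holds with $G(v)=1$ for $|v|<1$ and $G(v)=e^{-q(|v|)}+(D/v)^{8}$ for $|v|\geq1$. $\square$

\subsection{Proof of Theorem \ref{ext}}

If $\rho_{1}\leq1-a$, then (\ref{split}) holds for the $\mathbb{L}_{2}$ norm, because
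\[
\Vert\E(Z|\xi_{k})-a\E Z\Vert_{2}^{2}=(1-a)^{2}|\E Z|^{2}+\Vert\E(Z-\E Z|\xi_{k})\Vert_{2}^{2}\leq(1-a)^{2}\Vert Z\Vert_{2}^{2}.
\]
The other properties of the norm used in the proof of Proposition \ref{bound} are $\Vert1\Vert=1$, $|\E Z|\leq\Vert Z\Vert$ and $\Vert e^{itX_{k}}Z\Vert=\Vert Z\Vert$. The $\mathbb{L}_{2}$ norm has all three, so the proposition and (\ref{near}) still hold.

Take $D$ as in the previous proof, and decrease $\delta$ if necessary so that $\delta<D$. In Lemma \ref{fourier}, the hypothesis $(M_{D})$ served only to show that the integral in (\ref{dct}) tends to $0$. By (\ref{near}) and dominated convergence, this is still so if $\kappa$ is set to zero outside $[-\delta,\delta]$. That change alters the integral by at most $\sup|\kappa|\cdot B_{n}\int_{\delta\leq|t|\leq D}|\varphi_{n}(t)|\,dt$. It is therefore enough to prove that $B_{n}\int_{J}|\varphi_{n}(t)|\,dt\rightarrow0$ for each closed interval $J\subset\{\delta\leq|t|\leq D\}$ of length at most $\delta$.

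As in Dolgopyat and Sarig (2023) and Hafouta et al.\ (2026), we work around a point $t_{n}$ where $\Psi_{n}$ is smallest on $J$. By (\ref{div}), the continuous functions $e^{-\Psi_{n}}$ decrease to $0$ on $J$, so Dini's theorem gives $\Psi_{n}(t_{n})\rightarrow\infty$.

Next we use a subadditivity property familiar from work on concentration functions, such as Hal\'{a}sz (1977). If $X_{k}^{\prime}$ is an independent copy of $X_{k}$, then $1-|f_{k}(t)|^{2}=2\E\sin^{2}(t(X_{k}-X_{k}^{\prime})/2)$. Since $\sin^{2}(\alpha-\beta)\leq2\sin^{2}\alpha+2\sin^{2}\beta$, for $t\in J$ we have
\[
\Psi_{n}(t-t_{n})\leq2\Psi_{n}(t)+2\Psi_{n}(t_{n})\leq4\Psi_{n}(t).
\]
Consequently $\Psi_{n}(t)\geq\frac{1}{2}\Psi_{n}(t_{n})+\frac{1}{8}\Psi_{n}(t-t_{n})$ on $J$. By Proposition \ref{bound}, the substitution $v=B_{n}(t-t_{n})$ and Condition \textbf{A}, for large $n$,
\begin{align*}
B_{n}\int_{J}|\varphi_{n}(t)|\,dt & \leq e^{-a^{2}\Psi_{n}(t_{n})/4}\int_{|v|\leq\delta B_{n}}e^{-a^{2}\Psi_{n}(v/B_{n})/16}\,dv\\
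& \leq e^{-a^{2}\Psi_{n}(t_{n})/4}\Big(2+2\int_{1}^{\infty}e^{-q(v)}\,dv\Big).
\end{align*}
The last expression tends to $0$. $\square$

\end{document}
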